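\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\cov{\mathrm{Cov}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Strong mixing and central limit theorem for arbitrary\\ discrete-valued autoregressions with covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study autoregressive time series whose input, made of covariates and a noise, is strongly mixing. Existing results on the transfer of mixing to the response require the dynamic to forget its initial state. We show that no such condition is needed. On a countable state space, a stationary solution of an arbitrary recursion is strongly mixing if and only if it is ergodic and aperiodic, without any form of exogeneity. This follows from a general criterion which also applies to Markov chains in random environments and to observation-driven count models. Mixing rates, on the other hand, are not inherited: with a binary response, the joint process can mix arbitrarily slowly while the input mixes arbitrarily fast. In spite of this, we prove that every ergodic stationary solution on a finite state space satisfies the functional central limit theorem, with the usual normalization, under the summability condition which is already optimal for the input itself. The reason is that the response can be substantially correlated at only a few dyadic time scales.
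\end{abstract}

\section{Introduction}
Regression models for categorical and count time series combine lagged values of the response with external covariates; see \citet{FK}. Much of their asymptotic theory, for instance in \citet{deJ}, \citet{SL} or \citet{Park}, relies on a strong mixing property of the observations. Without covariates, a finite-order model is a Markov chain and three classical facts settle the matter. A stationary chain on a countable set is strongly mixing if and only if it is irreducible and aperiodic. On a finite set, the mixing rate is then geometric. Finally, every irreducible finite chain satisfies the functional central limit theorem. See \citet{Bradley}, Section 3.1, for the first two facts.

With covariates, the Markov property is lost and one asks whether mixing passes from the covariates to the response. \citet{Truquet} gave the first systematic answer for discrete-valued models, under Doeblin, coalescence or contraction conditions. His approach was extended to drift and small set conditions by \citet{Lovas} and \citet{LT}, and to maps which contract up to a bounded perturbation by \citet{LRT}. See also \citet{Hafouta} for geometric ergodicity under a random Doeblin condition. In all these works the dynamic forgets its initial state: two paths started from different points can be coupled so as to merge with probability tending to one. This property has to be proved for each class of models, and it may simply be false. \citet{Truquet} also points out that his method does not reach the general count models of \citet{DNT}.

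Our purpose is to decide which of the three classical facts remain true in the presence of covariates when nothing is assumed about the dynamic. Consider the recursion
\begin{equation}\label{rec}
Y_t=F(Y_{t-1},\zeta_t),\quad t\in\Z,
\end{equation}
where $Y_t$ takes values in a set $E$, the map $F$ is measurable and $\zeta=(\zeta_t)_{t\in\Z}$ is a stationary input with values in a Polish space. Typically $\zeta_t=(X_{t-1},\varepsilon_t)$ gathers the covariates and the noise, and a model of order $p$ takes this form after stacking $p$ successive values. A stationary solution is a stationary process $V_t=(\zeta_t,Y_t)$ satisfying (\ref{rec}).

We use the notation of \citet{Truquet}. For a stationary process $V$, let $\F_V(k)=\sigma(V_t:t\leq k)$, $\G_V(k)=\sigma(V_t:t\geq k)$ and $\alpha_V(n)=\alpha(\F_V(0),\G_V(n))$, where
$$\alpha(\mathcal{A},\mathcal{B})=\sup\{|\P(A\cap B)-\P(A)\P(B)|:A\in\mathcal{A},\ B\in\mathcal{B}\}.$$
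Strong mixing means that $\alpha_V(n)\rightarrow0$. If $a$ and $b$ are measurable for $\mathcal{A}$ and $\mathcal{B}$ and bounded by $1$, then $|\E ab-\E a\,\E b|\leq4\alpha(\mathcal{A},\mathcal{B})$, with $16$ in place of $4$ for complex variables. Let $T$ be the shift on the path space of $V$. An event is called \emph{periodic} if it is invariant under $T^p$ for some $p\geq1$. The process is \emph{totally ergodic}, or ergodic and aperiodic, if every periodic event has probability $0$ or $1$. Strong mixing implies total ergodicity.

Suppose that $\zeta$ is strongly mixing. We prove the following, for every map $F$.
\begin{enumerate}
\item
If $E$ is countable, a stationary solution is strongly mixing if and only if it is totally ergodic (Theorem \ref{countable}).
\item
If $E$ is finite and $\sum_n\alpha_{\zeta}(n)<\infty$, the partial sums of any bounded function of an ergodic stationary solution satisfy the functional central limit theorem. For functions in $L^r$, the condition is $\sum_nn^{2/(r-2)}\alpha_{\zeta}(n)<\infty$ (Theorem \ref{clt}). These are the optimal conditions for functions of $\zeta$ alone.
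\end{enumerate}
Thus the first and the third classical facts survive. The second does not: even when $E$ has two points, no rate for $\alpha_{\zeta}$ implies any rate for $\alpha_V$ (Theorem \ref{norate}). In particular, the central limit theorem cannot be obtained by the usual route, which is to bound $\alpha_V$ first.

Let us describe the ideas. The example $Y_t=\chi_tY_{t-1}$, where $\chi_t=\pm1$ is part of the input, shows that paths need not merge. We show instead that, for a totally ergodic process which is not strongly mixing, the joint law of the past and the future can be separated almost perfectly from the product law by averages of products of bounded functions. This is impossible when the past acts on the future only through a mixing input and a countable state. For the central limit theorem, the main difficulty is to show that the variance grows linearly. We run two conditionally independent copies of the response with the same input. The correlation at time scale $2^j$ is then encoded by a vector in a fixed finite-dimensional space, and mixing of the input forces the vectors attached to distant scales to be almost orthogonal. Only a few of them can therefore be large.

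Section \ref{S2} contains a general criterion for the transfer of mixing. Section \ref{S3} applies it to countable state spaces, to Markov chains in random environments and to the models of \citet{DNT}. The counterexample on rates is in Section \ref{S4} and the central limit theorem in Section \ref{S5}. Three general lemmas are proved in the Appendix.

\section{Mixing properties under a partial coupling condition}\label{S2}
In this section $V_t=(\zeta_t,Y_t)$ is a stationary process with values in a product of Polish spaces, and (\ref{rec}) is not assumed. Conditioning on $\zeta$ always means conditioning on its whole path. We use two assumptions.

\begin{description}
\item[A1] The sigma-fields $\F_V(0)$ and $\G_{\zeta}(1)$ are conditionally independent given $\F_{\zeta}(0)$.
\item[A2] For some $m\geq1$ there exists, possibly on a larger probability space, a sequence $Y'=(Y'_t)_{t\geq m}$ which is conditionally independent of $\F_V(0)$ given $\G_{\zeta}(1)$ and satisfies
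$$\P\left(Y'_t=Y_t\mbox{ for all }t\geq m\right)>0.$$
\end{description}
Assumption {\bf A1} says that the response does not anticipate the input. In {\bf A2}, one should think of $Y'$ as a path restarted after time $0$.

\begin{theo}\label{general}
Assume {\bf A1}, {\bf A2} and that $\zeta$ is strongly mixing. Then $V$ is strongly mixing if and only if it is totally ergodic. In that case, if $\zeta$ is $\beta$-mixing, so is $V$.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item
The coupling inequalities of \citet{Truquet} and \citet{Lovas} need the probability in {\bf A2} to tend to $1$ as $m\rightarrow\infty$. Here it only has to be positive for one value of $m$.
\item
Neither assumption can be removed. Let $\zeta$ be a sequence of independent fair signs. The process $Y_t=(\zeta_{t+j})_{j\geq0}$ satisfies {\bf A2}, and the process $Y_t=Y_{t-1}/2+\zeta_t$ satisfies {\bf A1}. Both are totally ergodic and neither is strongly mixing; see \citet{Andrews} for the second one.
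\item
The closest result we know is the following theorem of \citet{Berbee}; see also \citet{Bradley}, Section 4. \emph{A stationary and totally ergodic process with $\beta(n)<1$ for some $n$ is $\beta$-mixing.} Here $\beta(n)$ is the total variation distance between the joint law of the past and the future at lag $n$ and the product of their laws. We use it for the last statement of Theorem \ref{general}. It does not give the first one, since a strongly mixing input may have $\beta(n)=1$ for all $n$. Theorem \ref{general} is also a counterpart of the theorem of \citet{Rudolph} that a totally ergodic finite extension of a Bernoulli shift is Bernoulli.
\end{enumerate}

\paragraph{Proof of Theorem \ref{general}}
Assume that $V$ is totally ergodic. Put $\zeta^+=(\zeta_t)_{t\geq1}$ and $Y^+=(Y_t)_{t\geq m}$, and let $\mu$ and $\mu'$ be the laws of $(\zeta^+,Y^+)$ and $(\zeta^+,Y')$. By the Lebesgue decomposition, there are increasing Borel sets $H_k$ such that $\mu(\cup_kH_k)=1$ and $\mu'\leq k\mu$ on $H_k$. By {\bf A2}, we can fix $k$ so that
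$$\Gamma=\left\{Y'=Y^+,\ (\zeta^+,Y')\in H_k\right\}$$
has probability $\delta>0$.

Let $n\geq m$. Let $a$ be $\F_V(-n)$-measurable and let $b'$ be a function of $(\zeta^+,Y')$, both complex and bounded by $1$. Using {\bf A2} and then {\bf A1} at time $-n$, we get
\begin{equation}\label{chain}
\E ab'=\E\left[\E\left(a\mid\F_{\zeta}(-n)\right)\E\left(b'\mid\zeta^+\right)\right],\quad\mbox{hence}\quad|\E ab'-\E a\,\E b'|\leq16\alpha_{\zeta}(n).
\end{equation}

Suppose that $V$ is not strongly mixing. Let $\epsilon>0$, and let $c>0$ and $\Psi=\sum_ip_i\,a_i\otimes b_i$ be given by Lemma \ref{dicho}. Each $b_i$ can be written as $B_i(\zeta^+,Y^+)$ with $|B_i|\leq1$. Set
$$b'_i=(B_i\1_{H_k})(\zeta^+,Y'),\qquad\Psi'=\sum_ip_ia_ib'_i.$$
Expanding the square and applying (\ref{chain}) to each term gives
$$\E|\Psi'|^2\leq\sum_{i,j}p_ip_j\,\E\left[a_i\overline{a_j}\right]\E\left[b'_i\overline{b'_j}\right]+16\alpha_{\zeta}(n).$$
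The double sum is the integral of $|\Psi|^2\1_{H_k}$ with respect to the product of the law of $V$ and $\mu'$. Since $\mu'\leq k\mu$ on $H_k$, it is at most $k\epsilon$. On $\Gamma$ we have $\Psi'=\Psi(V,V)$, and so
$$c^2\delta\leq2\E|\Psi(V,V)-c|^2+2\E|\Psi'|^2\leq2\epsilon+2k\epsilon+32\alpha_{\zeta}(n).$$
As $c$, $\delta$ and $k$ do not depend on $n$ or $\epsilon$, this is a contradiction.

Suppose now that $\zeta$ is $\beta$-mixing. The identity in (\ref{chain}) shows that the joint law of $(V_t)_{t\leq-n}$ and $(\zeta^+,Y')$ is within total variation distance $\beta_{\zeta}(n)$ of the product of its marginals. If $\beta_V(n+m)=1$, there is a set $S$ which contains $((V_t)_{t\leq-n},(\zeta_t,Y_t)_{t\geq m})$ almost surely and is negligible for the product of the two laws. Then
$$\delta\leq\P\left(\left((V_t)_{t\leq-n},(\zeta_t,Y'_t)_{t\geq m}\right)\in S,\ (\zeta^+,Y')\in H_k\right)\leq\beta_{\zeta}(n),$$
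again because $\mu'\leq k\mu$ on $H_k$. Hence $\beta_V(n+m)<1$ for large $n$, and Berbee's theorem applies. $\square$

\section{Applications to time series with covariates}\label{S3}

\subsection{Iterated random maps on a countable state space}
We write $F_t=F(\cdot,\zeta_t)$ and $F_s^t=F_t\circ\cdots\circ F_s$ for $s\leq t$. On a countable set, both assumptions of Section \ref{S2} hold automatically.

\begin{theo}\label{countable}
Let $E$ be countable and let $V$ be a stationary solution of (\ref{rec}). Then {\bf A1} and {\bf A2} hold. Consequently, if $\zeta$ is strongly mixing (respectively $\beta$-mixing), then $V$ is strongly mixing (respectively $\beta$-mixing) if and only if it is totally ergodic.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item
The theorem covers multinomial, ordinal, multiple choice and count autoregressions of any finite order. The noise may be serially dependent and correlated with the covariates at all leads and lags.
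\item
It also covers Markov chains in random environments. Suppose that $(X_t,Y_t)$ is stationary and
\begin{equation}\label{mcre}
\P\left(Y_t\in A\mid X,Y_{t-1},Y_{t-2},\ldots\right)=P_{X_{t-1}}(Y_{t-1},A).
\end{equation}
Cut $[0,1]$ into intervals of lengths $P_{X_{t-1}}(Y_{t-1},y)$, $y\in E$. Using an auxiliary i.i.d.\ sequence, draw $\varepsilon_t$ uniformly in the interval which corresponds to $Y_t$. Then $(\varepsilon_t)$ is i.i.d.\ and independent of $X$, (\ref{rec}) holds with $\zeta_t=(X_{t-1},\varepsilon_t)$, and $\alpha_{\zeta}=\alpha_X$. The process $V$ is a factor of the product of $(X,Y)$ with an i.i.d.\ sequence, so it is ergodic or totally ergodic whenever $(X,Y)$ is. Theorems \ref{countable} and \ref{clt} therefore apply to (\ref{mcre}) with arbitrary transition matrices.
\end{enumerate}

\paragraph{Proof of Theorem \ref{countable}}
For {\bf A2}, take $m=1$ and $Y'_t=F_1^t(y_0)$, where $\P(Y_0=y_0)>0$. For {\bf A1}, set
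$$q(s,t)=\E\sum_{y\in E}\P\left(Y_s=y\mid\F_{\zeta}(t)\right)^2,\quad s\leq t.$$
Given $\F_{\zeta}(t)$, the law of $Y_t$ is the image of the law of $Y_s$ under a known map. Merging atoms can only increase a sum of squares, so $q(s,t)\leq q(t,t)=q(s,s)$. On the other hand,
$$q(s,t)-q(s,s)=\sum_{y\in E}\E\left[\P\left(Y_s=y\mid\F_{\zeta}(t)\right)-\P\left(Y_s=y\mid\F_{\zeta}(s)\right)\right]^2.$$
The right-hand side must therefore vanish. Letting $t\rightarrow\infty$, we see that the law of $Y_s$ given $\zeta$ is $\F_{\zeta}(s)$-measurable. For $s<0$, the vector $(Y_s,\ldots,Y_0)$ is a function of $(Y_s,\zeta_{s+1},\ldots,\zeta_0)$, so its law given $\zeta$ is $\F_{\zeta}(0)$-measurable. This is {\bf A1}. $\square$

\subsection{Markov chains in random environments on a general state space}
Let $E$ be Polish and let $(X_t,Y_t)$ be a stationary process satisfying (\ref{mcre}). Put $Z=(X_0,\ldots,X_{m-1})$. One small set is enough, and no drift or moment condition is needed.

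\begin{cor}\label{small}
Assume that $X$ is strongly mixing and that the law of $Y_0$ given $X$ depends only on $(X_t)_{t<0}$. Assume also that, for some $m\geq1$, some Borel set $B$, some measurable $\eta\geq0$ and some probability kernel $\nu$,
$$P_{X_0}\cdots P_{X_{m-1}}(y,\cdot)\geq\eta_Z\nu_Z\ \mbox{ for all }y\in B,\qquad\P(Y_0\in B,\ \eta_Z>0)>0.$$
Then $(X_t,Y_t)$ is strongly mixing if and only if it is totally ergodic.
\end{cor}

\paragraph{Proof of Corollary \ref{small}}
Take $\zeta_t=X_{t-1}$; this shift affects neither property. Given $X$, the law of $(Y_s,\ldots,Y_0)$ is determined by that of $Y_s$ and by $X_s,\ldots,X_{-1}$, which gives {\bf A1}. Given $X$ and $(Y_t)_{t\leq0}$, let $Y'_m$ have law $\nu_Z$ and couple it maximally with $Y_m$. Let $Y'$ then evolve with the kernels $P_{X_t}$, staying equal to $Y$ if $Y'_m=Y_m$. The conditional law of $Y'$ depends only on $(X_t)_{t\geq0}$, and the two paths coincide with probability at least $\E[\eta_Z\1_{Y_0\in B}]>0$. This gives {\bf A2}. $\square$

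\subsection{Observation-driven models}
Consider a stationary process $(X_t,Y_t,\lambda_t)$, with $\lambda_t\in\R^k$, such that
\begin{equation}\label{od}
\P\left(Y_t\in A\mid X,\lambda_t,Y_{t-1},\lambda_{t-1},\ldots\right)=p(A\mid\lambda_t),\qquad\lambda_t=g(\lambda_{t-1},Y_{t-1},X_{t-1}).
\end{equation}
This setting includes INGARCH, log-linear and threshold models for counts.

\begin{description}
\item[B1] We have $|g(s,y,x)-g(s',y,x)|\leq\kappa(x)|s-s'|$, with $\E\log^+\kappa(X_0)<\infty$ and $\E\log\kappa(X_0)<0$.
\item[B2] We have $d_{TV}\left(p(\cdot\mid s),p(\cdot\mid s')\right)\leq1-\exp(-\phi(|s-s'|))$, where $\phi$ is a polynomial with nonnegative coefficients and $\phi(0)=0$.
\item[B3] The law of $\lambda_0$ given $X$ depends only on $(X_t)_{t<0}$.
\end{description}
Under {\bf B1}, {\bf B2} and a drift condition, \citet{DNT} prove that (\ref{od}) has a unique stationary solution. They obtain the law of $\lambda_0$ given $X$ as a limit of backward iterations, so that {\bf B3} holds. The next result shows that their solution inherits strong mixing with no further assumption. It does not provide a rate.

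\begin{cor}\label{count}
Under {\bf B1}--{\bf B3}, if $X$ is strongly mixing (respectively $\beta$-mixing), then so is $(X_t,Y_t)$.
\end{cor}

\paragraph{Proof of Corollary \ref{count}}
Take $\zeta_t=X_{t-1}$. Assumption {\bf A1} follows from {\bf B3} as in the previous proof. Let $\Lambda_{X,s}$ be the law, given $X$, of $(Y_t)_{t\geq1}$ when $\lambda_1=s$. It depends only on $s$ and $(X_t)_{t\geq1}$. As in \citet{DNT}, couple maximally at each step two paths started from $s$ and $s'$. They agree forever with conditional probability at least
$$\exp\Big(-\sum_{t\geq1}\phi\left(\kappa(X_1)\cdots\kappa(X_{t-1})|s-s'|\right)\Big).$$
By the ergodic theorem the products decay geometrically. So, almost surely, this bound is positive for all $s$ and $s'$. Taking $s=\lambda_1$ and a deterministic $s'$ gives {\bf A2}.

It remains to prove total ergodicity. Let $A$ be a periodic event of $V$. Approximating $A$ by cylinders and shifting them shows that, up to null sets, it belongs both to $\F_V(0)$ and to $\G_V(1)$. Write $A=\{(Y_t)_{t\geq1}\in B_X\}$. Conditioning on $X$, $\lambda_1$ and $\F_V(0)$ gives $\Lambda_{X,\lambda_1}(B_X)=\1_A$ a.s. Moreover $\P(A\mid X)=\P(A)$, because $X$ is totally ergodic. If $0<\P(A)<1$, then for almost every $x$ there are $s$ and $s'$ with $\Lambda_{x,s}(B_x)=1$ and $\Lambda_{x,s'}(B_x)=0$. This contradicts the bound above. $\square$

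\section{Mixing rates are not inherited}\label{S4}
Under the coalescence condition $\P(\#F_1^m(E)=1)>0$, \citet{Truquet} derives explicit rates for $\alpha_V$ from rates for $\alpha_{\zeta}$. Without a condition of this kind, Theorem \ref{countable} has no quantitative version.

\begin{theo}\label{norate}
Let $(a_n)$ and $(b_n)$ be sequences of positive numbers, with $b_n\rightarrow0$. There is a stationary and strongly mixing input $\zeta_t=(\chi_t,M_t)\in\{-1,1\}\times\Z$ such that the recursion $Y_t=\chi_tY_{t-1}$ on $\{-1,1\}$ has a unique stationary solution in law, this solution is strongly mixing, and
$$\alpha_{\zeta}(n)\leq a_n\ \mbox{ for all }n\geq2,\qquad\alpha_V(n)\geq b_n\ \mbox{ for infinitely many }n.$$
\end{theo}

\paragraph{Note.} We plant rare long-range links in a sequence of independent signs. The input only reveals products of consecutive signs, so a single link across a gap is invisible to it. It takes two links to create dependence in the input.

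\paragraph{Proof of Theorem \ref{norate}}
Set $\epsilon_1=1/2$ and $n_0=0$. Recursively, choose an integer $n_k>\max(n_{k-1},2^k)$ with $b_{n_k}\leq\epsilon_k/288$, and set
$$\epsilon_{k+1}=\tfrac12\min\left(\epsilon_k,a_1,\ldots,a_{3n_k+1}\right).$$
Let $(M_t)$, $(U_t)$ and $(\eta_t)$ be three independent i.i.d.\ sequences. The $U_t$ are uniform on $[0,1]$ and the $\eta_t$ are fair signs. The mark $M_t$ takes each of the values $k$ and $-k$ with probability $1/(4n_k)$, for $k\geq1$, and equals $0$ otherwise. Call a pair $s<t$ a \emph{$k$-link} if
$$M_s=-k,\quad M_t=k,\quad|M_u|\neq k\mbox{ for }s<u<t,\quad t-s\leq3n_k,\quad U_t\leq\epsilon_k.$$
Each time belongs to at most one link. Put $Y_t=\eta_s$ if $(s,t)$ is a link, $Y_t=\eta_t$ otherwise, and $\chi_t=Y_tY_{t-1}$. Given $\mathcal{H}=\sigma(M,U)$, the $Y_t$ are independent fair signs, except that they are equal at the two ends of each link.

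\emph{The input.} Let $n\geq2$, $A\in\F_{\zeta}(0)$ and $B\in\G_{\zeta}(n)$. Then $\P(A\mid\mathcal{H})$ depends only on $(M_t,U_t)_{t\leq0}$ and $\P(B\mid\mathcal{H})$ depends only on $(M_t,U_t)_{t\geq n-1}$. So these two variables are independent. Say that a link $(s,t)$ crosses if $s\leq0$ and $t\geq n-1$. If at most one link crosses, then
$$\P(A\cap B\mid\mathcal{H})=\P(A\mid\mathcal{H})\P(B\mid\mathcal{H}).$$
This is clear if there is none. If $(s,t)$ is the only one, the conditional law of $(Y_u)_{u\leq0}$ and $(Y_u)_{u\geq n-1}$ is the product of its marginals conditioned on $\{Y_s=Y_t\}$. Changing all the signs of the second half preserves the product law, $A$ and $B$, and exchanges $\{Y_s=Y_t\}$ with its complement. The identity follows.

Hence $\alpha_{\zeta}(n)$ is at most the probability that two links cross. Let $l\geq1$ be the smallest integer with $3n_l\geq n-1$. No $k$-link crosses if $k<l$. For each $k\geq l$, at most one $k$-link crosses, and this has probability at most $\epsilon_k$. Therefore
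$$\alpha_{\zeta}(n)\leq\sum_{k>l}\epsilon_k\leq2\epsilon_{l+1}\leq a_n.$$
Since $l\rightarrow\infty$ with $n$, the input is strongly mixing.

\emph{The solution.} The process $V$ is a factor of an i.i.d.\ sequence, so it is totally ergodic, and it is strongly mixing by Theorem \ref{countable}. Given $\zeta$, the only solutions are $Y$ and $-Y$, and they are equally likely. The law of any stationary solution is thus absolutely continuous with respect to that of $V$, and equal to it by ergodicity.

Finally let $n=n_k$. Among the times marked $\pm k$, let $s$ be the last one not exceeding $0$ and $t$ the first one not less than $n$. The variables
$$h=Y_s\1\{s>-n,\ M_s=-k\},\qquad h'=Y_t\1\{t<2n,\ M_t=k\}$$
are centered, and measurable for $\F_V(0)$ and $\G_V(n)$ respectively. Each indicator equals $1$ with probability at least $(1-e^{-1/2})/2\geq1/6$. With probability at least $1/2$, there is no mark $\pm k$ strictly between $0$ and $n$. By independence,
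$$4\alpha_V(n_k)\geq\E hh'=\P\left((s,t)\mbox{ is a link},\ s>-n,\ t<2n\right)\geq\epsilon_k/72,$$
so that $\alpha_V(n_k)\geq b_{n_k}$. $\square$

\section{Central limit theorem on a finite state space}\label{S5}

\subsection{The result}
In this section $E$ is finite and $\zeta$ is strongly mixing. We fix $r\in(2,\infty]$, with the convention $2/(r-2)=0$ for $r=\infty$. The letter $C$ denotes constants which depend on the model and may change from line to line.

\begin{theo}\label{clt}
Let $V$ be an ergodic stationary solution of (\ref{rec}) on a finite set $E$. Let $f$ be a measurable real function with $f(V_0)\in L^r$, and assume that
\begin{equation}\label{cond}
\sum_{n\geq1}n^{2/(r-2)}\alpha_{\zeta}(n)<\infty.
\end{equation}
Set $S_n=\sum_{t=1}^n\left(f(V_t)-\E f(V_t)\right)$. Then $n^{-1}\E S_n^2$ converges to a finite limit $\sigma^2$, and $\left(n^{-1/2}S_{[nt]}\right)_{0\leq t\leq1}$ converges in law in $D[0,1]$ to $\sigma$ times a standard Brownian motion.
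\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item
There is no assumption on $F$. The proof of Lemma \ref{structure} shows that, given $\zeta$, (\ref{rec}) has a fixed finite number of bi-infinite trajectories. Choosing one uniformly gives a stationary solution, and every stationary solution is a finite mixture of ergodic ones. Functions of $(V_{t-k},\ldots,V_t)$, such as scores, are covered by stacking.
\item
When $E$ is a single point, the result is contained in \citet{DMR}. Already in this case the exponent in (\ref{cond}) cannot be lowered; see \citet{Davydov} and \citet{DMR}. The Markov chains of \citet{Davydov} also show that the theorem is false for countable $E$, even with an i.i.d.\ input.
\item
For bounded $f$, the rates of \citet{Truquet} yield the conclusion when the maps coalesce and $\alpha_{\zeta}(n)=O(n^{-\kappa})$ with $\kappa>2$. Those of \citet{LT} allow $\kappa>1$ under drift and small set conditions. The central limit theorems of \citet{Cog91} and \citet{Kifer} are mainly concerned with fluctuations given the environment, whereas ours includes those created by the covariates.
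\item
Theorem \ref{countable} and (\ref{dom}) below show that a totally ergodic solution satisfies the two-part mixing condition of \citet{BP}, under which invariance principles are known; see also \citet{Pel92}. That condition holds for all $\rho$-mixing sequences, so it does not force the variance to grow linearly. Linear growth comes from Proposition \ref{scales}.
\end{enumerate}

\subsection{Structure of the stationary solutions}
The first part of the next lemma is in the spirit of \citet{Cog84}.

\begin{lem}\label{structure}
Let $V$ be a stationary solution of (\ref{rec}). There exist $w>0$ and a nonincreasing sequence $\theta(n)\rightarrow0$ with the following properties.
\begin{enumerate}
\item
Almost surely, the law of the path $Y$ given $\zeta$ is made of atoms of mass at least $w$. The periodic events of $V$ form a finite sigma-field $\J$ (up to null sets), and $\P(A\mid\zeta)=\P(A)$ for $A\in\J$.
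\item
If $a$ and $b$ are real, bounded by $1$ and measurable for $\F_V(0)$ and $\G_V(n)$, then
\begin{equation}\label{decouple}
\left|\E\left[\E(a\mid\zeta)\E(b\mid\zeta)\right]-\E a\,\E b\right|\leq\theta(n).
\end{equation}
In particular, for $A\in\F_V(0)$ and $B\in\G_V(n)$,
\begin{equation}\label{dom}
\P(A\cap B)\leq w^{-2}\left(\P(A)\P(B)+\theta(n)\right).
\end{equation}
\item
If $\kappa\geq0$ and $\sum_nn^{\kappa}\alpha_{\zeta}(n)<\infty$, then $\sum_nn^{\kappa}\theta(n)<\infty$, and hence $\theta(n)=O(n^{-\kappa-1})$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{structure}}
Let $d$ be the smallest integer such that $\P(\#F_1^n(E)=d)>0$ for some $n$, and let $u(n)=\P(\#F_1^n(E)>d)$. The rank of a composition of maps is at most the rank of each factor. By ergodicity of $\zeta$, the sequence $u(n)$ thus decreases to $0$, and the set $D_t=\cap_{s\leq t}F_s^t(E)$ has exactly $d$ points a.s. We set $\theta(1)=5$ and
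$$\theta(n)=4\alpha_{\zeta}([n/2])+4u([n/2]),\quad n\geq2.$$
\begin{enumerate}
\item
The map $F_t$ sends $D_{t-1}$ onto $D_t$, hence bijectively. Given $\zeta$, there are therefore exactly $d$ bi-infinite trajectories, and they never meet. The weight $\pi_t(y)=\P(Y_t=y\mid\zeta)$ vanishes outside $D_t$ and is constant along each trajectory. The smallest positive value of $\pi_t$ is an invariant function of $\zeta$, so it is a constant $w$. If $A$ is periodic, $\P(A\mid\zeta)$ is a function of $\zeta$ invariant under a power of $T$, so it equals $\P(A)$. Hence $\P(A)=0$ or $\P(A)\geq w$, and the algebra of periodic events is finite.
\item
We may assume $n\geq2$. Put $k=[n/2]$. By {\bf A1}, which holds by Theorem \ref{countable}, $\E(a\mid\zeta)$ is $\F_{\zeta}(0)$-measurable. We show that $\E(b\mid\zeta)$ agrees with a $\G_{\zeta}(k)$-measurable variable outside an event of probability $u(k)$.

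Let $\pi_t^{(j)}=\E(\pi_t\mid\zeta_{t-j},\ldots,\zeta_t)$. By {\bf A1} and martingale convergence, $e_j=\E\max_y|\pi_0^{(j)}(y)-\pi_0(y)|$ tends to $0$. The variable
$$g(y)=\limsup_{j\rightarrow\infty}\ \limsup_{L\rightarrow\infty}\ \frac1L\sum_{t=n+j+1}^{n+j+L}\pi_t^{(j)}\left(F_{n+1}^t(y)\right)$$
is $\G_{\zeta}(n+1)$-measurable. For $y\in D_n$ we have $\pi_t(F_{n+1}^t(y))=\pi_n(y)$, so by the ergodic theorem the inner limit is within $e_j$ of $\pi_n(y)$. Thus $g=\pi_n$ on $D_n$.

Now write $b=B(Y_n,(\zeta_t)_{t\geq n})$, and let $b'$ be the sum of $g(y)B(y,(\zeta_t)_{t\geq n})$ over $y\in F_{n-k+1}^n(E)$, truncated to $[-1,1]$. It is $\G_{\zeta}(k)$-measurable. It equals $\E(b\mid\zeta)$ when $F_{n-k+1}^n(E)=D_n$, which has probability $1-u(k)$. The covariance inequality for $\E(a\mid\zeta)$ and $b'$ now gives (\ref{decouple}). Inequality (\ref{dom}) follows because $\1_A\leq w^{-1}\P(A\mid\zeta)$ a.s., and likewise for $B$.
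\item
If $F_1^{3n}$ has rank greater than $d$, so do $F_1^n$ and $F_{2n+1}^{3n}$. Hence $u(3n)\leq u(n)^2+\alpha_{\zeta}(n)$. For $s_j=3^{(\kappa+1)j}u(3^j)$ and large $j$, this gives
$$s_{j+1}\leq s_j/2+3^{(\kappa+1)(j+1)}\alpha_{\zeta}(3^j).$$
The claim follows by Cauchy's condensation test. $\square$
\end{enumerate}

\paragraph{Blocking.} Choose $p$ such that all the events of $\J$ are $T^p$-invariant, and let $A$ be an atom of $\J$. Under $\P(\cdot\mid A)$, the process of blocks $(V_{(t-1)p+1},\ldots,V_{tp})_{t\in\Z}$ is stationary and totally ergodic. It solves a recursion of type (\ref{rec}) on $E^p$, whose input is the process of blocks of $\zeta$. Since $\P(A\mid\zeta)$ is constant, the conditioning does not change the law of this input, and its mixing coefficients are at most $\alpha_{\zeta}(n)$. We call it the \emph{block process on $A$}.

\medskip
For a random variable $U$ and $x>0$, define the seminorm
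$$N_x(U)=\sup\left\{\left(\E U^2h\right)^{1/2}:0\leq h\leq1,\ \E h\leq x\right\}=\Big(\int_0^{x\wedge1}Q_U^2(v)\,dv\Big)^{1/2},$$
where $Q_U$ is the nonincreasing quantile function of $|U|$. Let $U$ and $U'$ be square integrable and measurable for sigma-fields $\mathcal{A}\subset\F_V(t)$ and $\mathcal{B}\subset\G_V(t+n)$. By (\ref{dom}) and Lemma \ref{twopart},
\begin{equation}\label{covar}
|\cov(U,U')|\leq C\alpha(\mathcal{A},\mathcal{B})^{1/4}\|U\|_2\|U'\|_2+CN_{\theta(n)}(U)N_{\theta(n)}(U').
\end{equation}
Combined with Theorem \ref{countable}, this gives a law of large numbers which is uniform in the time scale.

\begin{lem}\label{lln}
Assume that $V$ is a totally ergodic stationary solution and that $\sum_n\alpha_{\zeta}(n)<\infty$. There is a constant $C$ such that, for all integers $\ell,K\geq1$ and all centered variables $h_k$ bounded by $1$ and measurable for $\sigma(V_t:(k-1)\ell<t\leq k\ell)$,
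$$\|h_1+\cdots+h_K\|_2\leq CK^{3/4}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{lln}}
Let $s(K)\leq K$ be the supremum of the left-hand side over $\ell$ and the $h_k$. It is nondecreasing in $K$. Split a sum of $16K$ terms into $16$ consecutive groups and expand its square. There are at most $48$ ordered pairs of equal or adjacent groups, and each contributes at most $s(K)^2$. The other pairs are at least $K$ time steps apart, and (\ref{covar}) bounds their contribution by $C\alpha_V(K)^{1/4}s(K)^2+C\theta(K)K^2$. We have $\theta(K)=O(1/K)$, and $\alpha_V(K)\rightarrow0$ by Theorem \ref{countable}. For large $K$ we thus get $s(16K)^2\leq49s(K)^2+CK$. Hence $s(16^j)^2=O(49^j)$, and $49\leq16^{3/2}$. $\square$

\subsection{Only a few time scales are correlated}
For $j\geq0$, define
$$\gamma_j=\alpha\left(\sigma(V_t:0<t\leq2^j),\ \sigma(V_t:2^{j+1}<t\leq2^{j+2})\right).$$
In the example of Section \ref{S4}, these coefficients also tend to $0$ arbitrarily slowly along a subsequence. The next result says that their decreasing rearrangement always decays geometrically. The relatively independent joining used in the proof is a standard tool of ergodic theory; see \citet{Fur}.

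\begin{prop}\label{scales}
Assume that $V$ is a totally ergodic stationary solution and that $\sum_n\alpha_{\zeta}(n)<\infty$. Then
$$\#\{j\geq0:\gamma_j>\epsilon\}\leq C\log(2/\epsilon),\quad0<\epsilon<1.$$
In particular $\sum_j\gamma_j^{1/4}<\infty$.
\end{prop}

\paragraph{Proof of Proposition \ref{scales}}
\emph{Step 1: one vector for each scale.} Let $\widetilde{Y}$ be a copy of $Y$, conditionally independent of $Y$ given $\zeta$. If $b$ is a function of $V=(\zeta,Y)$, write $\widetilde{b}$ for the same function of $(\zeta,\widetilde{Y})$. Then
\begin{equation}\label{pair}
\E\,a\widetilde{b}=\E\left[\E(a\mid\zeta)\E(b\mid\zeta)\right].
\end{equation}
The process $W=(\zeta,Y,\widetilde{Y})$ is a stationary solution of a recursion of type (\ref{rec}) on $E^2$. By Lemma \ref{structure}, its periodic events form a finite sigma-field $\J_W$. Let $J$ be its number of atoms and $p$ a common period of its events. The event $\Delta=\{Y=\widetilde{Y}\}$ is invariant, so it belongs to $\J_W$. The variable $\P(\Delta\mid V)=\pi_0(Y_0)$ is an invariant function of $V$, hence a constant $\delta>0$.

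For each $j$, choose centered variables $a_j$ and $b_j$, bounded by $1$ and measurable for the two sigma-fields which define $\gamma_j$, with $\E a_jb_j\geq\gamma_j/2$. Put
$$Z_j=a_j\widetilde{b}_j,\qquad R_j=\E(Z_j\mid\J_W).$$
The $R_j$ belong to the $J$-dimensional space $L^2(\J_W)$, and
\begin{equation}\label{long}
\|R_j\|_2\geq\E R_j\1_{\Delta}=\E a_jb_j\1_{\Delta}=\delta\,\E a_jb_j\geq\delta\gamma_j/2.
\end{equation}

\emph{Step 2: distant scales are almost orthogonal.} We claim that, whenever $2^{j-i}\geq16p$,
\begin{equation}\label{orth}
|\E R_iR_j|\leq C\left(2^{-(j-i)/4}+2^{-i}\right).
\end{equation}
Let $\ell=p2^{i+2}$. Let $\mathcal{T}$ be the set of multiples $t$ of $\ell$ such that $(t,t+\ell]$ is contained in the gap $(2^j,2^{j+1}]$. Its cardinality $K$ is at least $2^{j-i}/(8p)$. For $t\in\mathcal{T}$, the variable $Z_i\circ T^t$ depends only on the values of $W$ on $(t,t+\ell]$, and its conditional expectation given $\J_W$ is $R_i$. Lemma \ref{lln}, applied to the block process of $W$ on each atom of $\J_W$, gives
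$$\Big\|\frac1K\sum_{t\in\mathcal{T}}Z_i\circ T^t-R_i\Big\|_2\leq CK^{-1/4}.$$
Since $\E R_iR_j=\E R_iZ_j$ and $|Z_j|\leq1$, we obtain
$$|\E R_iR_j|\leq CK^{-1/4}+\frac1K\sum_{t\in\mathcal{T}}\left|\E\left[Z_j\,(Z_i\circ T^t)\right]\right|.$$
Now $Z_j\,(Z_i\circ T^t)=a\widetilde{b}$, where $a=a_j\,(a_i\circ T^t)$ is $\F_V(t+2^i)$-measurable and $b=(b_i\circ T^t)\,b_j$ is $\G_V(t+2^{i+1})$-measurable. By (\ref{pair}) and (\ref{decouple}),
$$\left|\E\left[Z_j\,(Z_i\circ T^t)\right]\right|\leq\left|\E\left[a_j\,(a_i\circ T^t)\right]\right|+\theta(2^i).$$
For a suitable choice of signs, Lemma \ref{lln} applied to $V$ gives
$$\sum_{t\in\mathcal{T}}\left|\E\left[a_j\,(a_i\circ T^t)\right]\right|=\E\Big[a_j\sum_{t\in\mathcal{T}}\pm a_i\circ T^t\Big]\leq CK^{3/4}.$$
As $\theta(2^i)\leq C2^{-i}$, this proves (\ref{orth}).

\emph{Step 3: counting.} By (\ref{long}) and (\ref{orth}), there is an integer $L\leq C\log(2/\epsilon)$ with the following property. If $\gamma_i>\epsilon$, $\gamma_j>\epsilon$, $i\geq L$ and $j-i\geq L$, then
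$$|\E R_iR_j|\leq\|R_i\|_2\|R_j\|_2/(2J).$$
Suppose that more than $(J+1)L$ indices satisfy $\gamma_j>\epsilon$. We can then select $J+1$ of them which are at least $L$ and at mutual distances at least $L$. The Gram matrix of the corresponding vectors $R_j/\|R_j\|_2$ is strictly diagonally dominant, so these vectors are linearly independent. This is impossible in dimension $J$. $\square$

\subsection{Proof of Theorem \ref{clt}}
Put $\xi_t=f(V_t)-\E f(V_t)$ and assume without loss of generality that $\|\xi_0\|_r\leq1$. By Lemma \ref{structure}, $\theta$ satisfies (\ref{cond}) as well. In Steps 1 and 2 we assume that $V$ is totally ergodic.

\emph{Step 1: the variance.} Let $\Theta(v)=\#\{n\geq1:\theta(n)>v\}$. By (\ref{cond}), $\Theta$ belongs to $L^{r/(r-2)}(0,1)$, that is to $L^1(0,1)$ if $r=\infty$. H\"older's inequality then gives
$$\sum_{n\geq1}N_{\theta(n)}(\xi_0)^2=\int_0^1\Theta(v)Q_{\xi_0}^2(v)\,dv<\infty.$$
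By condensation and Proposition \ref{scales}, the sequence
$$e_j=\gamma_j^{1/4}+2^jN_{\theta(2^j)}(\xi_0)^2$$
is therefore summable.

We now use a dyadic recursion, as \citet{Ibr} did for $\rho$-mixing sequences. For $k=0,1,2$, set $c_k(n)=\E\left[S_n\left(S_{(k+2)n}-S_{(k+1)n}\right)\right]$. By stationarity,
$$\E S_{2n}^2=2\E S_n^2+2c_0(n),\qquad c_0(2n)=c_0(n)+2c_1(n)+c_2(n).$$
Let $x_j=2^{-j}\E S_{2^j}^2$ and $y_j=2^{-j}|c_0(2^j)|$. For $k=1,2$, the two sums in $c_k(2^j)$ are measurable for the sigma-fields which define $\gamma_j$. Since $N_x(S_n)\leq nN_x(\xi_0)$, inequality (\ref{covar}) gives $2^{-j}|c_k(2^j)|\leq Ce_j(1+x_j)$. Hence
$$|x_{j+1}-x_j|=y_j,\qquad y_{j+1}\leq y_j/2+Ce_j(1+x_j).$$
The sequence $z_j=1+x_j+2y_j$ then satisfies $z_{j+1}\leq(1+2Ce_j)z_j$, so it is bounded. It follows that $\sum_jy_j<\infty$, and $x_j$ converges to a finite limit $\sigma^2$. Writing $n$ in base $2$ and using the triangle inequality, we also get $\E S_n^2\leq Cn$ for all $n$.

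\emph{Step 2: the invariance principle.} By (\ref{dom}) and Lemma \ref{maximal}, the sequence $n^{-1}\max_{k\leq n}S_k^2$ is uniformly integrable. By stationarity, the processes $(n^{-1/2}S_{[nt]})_{0\leq t\leq1}$ are then tight, with continuous limit points; see \citet{Bill}, Theorem 8.4. Any limit point has stationary increments, and these are independent because $\alpha_V(n)\rightarrow0$ by Theorem \ref{countable}. It is thus a Brownian motion, possibly degenerate or with a drift. Along $n=2^j$, uniform integrability shows that the drift is $0$ and the variance is $\sigma^2$. This proves the convergence along $n=2^j$.

For general $n$, take $j$ with $2^{j-1}<n\leq2^j$. The process of index $n$ is a rescaled initial part of the process of index $2^j$, so the convergence extends to the whole sequence by Brownian scaling. Uniform integrability then gives $n^{-1}\E S_n^2\rightarrow\sigma^2$.

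\emph{Step 3: the periodic case.} Let $V$ be merely ergodic, with $\J$ and $p$ as in the paragraph on blocking. Then $\J$ is the $T^p$-invariant sigma-field, and the ergodic theorem gives $\E(S_p\mid\J)=\lim_kS_{kp}/k=0$. On each atom $A$ of $\J$, Steps 1 and 2 therefore apply to the block process and to the sum of $\xi_t$ over a block. Incomplete blocks are negligible, since $n^{-1/2}\max_{t\leq n}|\xi_t|\rightarrow0$ in $L^2$. So the conclusions of the theorem hold under $\P(\cdot\mid A)$, with some variance $\sigma_A^2$. By ergodicity, $T$ permutes the atoms transitively. As $S_n\circ T-S_n=\xi_{n+1}-\xi_1$, the value $\sigma_A^2$ does not depend on $A$, and the theorem follows. $\square$

\section{Appendix}
The first lemma is related to the zero-one laws of \citet{Berbee} and \citet{Bra80}. We view functions of $V$ as functions on its path space, we write $(a\otimes b)(v,v')=a(v)b(v')$, and $V^*$ denotes an independent copy of $V$.

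\begin{lem}\label{dicho}
Let $V$ be stationary, totally ergodic and not strongly mixing. There is $c>0$ such that, for all $n\geq1$ and $\epsilon>0$, some finite convex combination $\Psi=\sum_ip_i\,a_i\otimes b_i$ satisfies
$$\E|\Psi(V,V)-c|^2\leq\epsilon,\qquad\E|\Psi(V,V^*)|^2\leq\epsilon,$$
where the $a_i$ and $b_i$ are complex, bounded by $1$, and measurable for $\F_V(-n)$ and $\G_V(n)$ respectively.
\end{lem}

\paragraph{Proof of Lemma \ref{dicho}}
Let $P$ be the law of $V$. In the Hilbert space $L^2(P)\oplus L^2(P\otimes P)$, let $\K_n$ be the closed convex hull of the pairs $(ab,a\otimes b)$, where $a$ and $b$ are bounded by $1$ and measurable for $\F_V(-n)$ and $\G_V(n)$. These sets decrease with $n$ and are weakly closed. Their intersection $\K$ is stable under composition with $T$ in the first coordinate and $T\times T$ in the second. We must show that $(c,0)\in\K$ for some $c>0$.

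Let $c=\lim_n\alpha_V(n)>0$. There are centered real variables $a_n$ and $b_n$, bounded by $1$ and measurable for $\F_V(-n)$ and $\G_V(n)$, with $\E a_nb_n\rightarrow c$. Along a subsequence, $a_n$, $b_n$ and $a_nb_n$ converge weakly in $L^2(P)$ to limits $a$, $b$ and $z$. Then $a_n\otimes b_n$ converges weakly to $a\otimes b$, so $(z,a\otimes b)\in\K$. Note that $\E z=c$, that $a$ and $b$ are centered, and that they are measurable for every $\F_V(-n)$ and every $\G_V(n)$ respectively. By the mean ergodic theorem, $(c,\Pi)\in\K$, where $\Pi$ is the projection of $a\otimes b$ on the $T\times T$-invariant functions. If $\Pi=0$, we are done.

Otherwise, let $\mu_a$ and $\mu_b$ be the spectral measures of $a$ and $b$ on the unit circle. We have
$$0<\|\Pi\|_2^2=\lim_{L\rightarrow\infty}\frac1L\sum_{l=1}^L\int s^l\,d\mu_a(s)\int s^l\,d\mu_b(s)=\sum_s\mu_a(\{s\})\,\mu_b(\{\overline{s}\}).$$
So, for some $s$, the projection $e$ of $a$ on the eigenspace of $s$ and the projection $e'$ of $b$ on the eigenspace of $\overline{s}$ are both nonzero. They are limits of linear combinations of shifts of $a$ and $b$. Hence $e$ is measurable for every $\F_V(-n)$ and $e'$ for every $\G_V(n)$. By ergodicity, $|e|$ and $ee'$ are constant, so after normalization $|e|=1$ and $e'=\overline{e}$. Since $e$ is centered and $V$ is totally ergodic, $s$ is not a root of unity. The powers $e^j$ are thus eigenfunctions with distinct eigenvalues, and they are orthonormal. The pair
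$$\Big(1,\ \frac1k\sum_{j=1}^ke^j\otimes\overline{e}^{\,j}\Big)$$
belongs to $\K$ and its second coordinate has norm $k^{-1/2}$. Therefore $(1,0)\in\K$. $\square$

\medskip
The next proof uses the quantile method of \citet{Rio}.

\begin{lem}\label{twopart}
Let $\kappa\geq1$ and $x>0$. Suppose that $\P(A\cap B)\leq\kappa(\P(A)\P(B)+x)$ for all $A\in\mathcal{A}$ and $B\in\mathcal{B}$. If $U\in L^2(\mathcal{A})$ and $U'\in L^2(\mathcal{B})$, then
$$|\cov(U,U')|\leq36\kappa\,\alpha(\mathcal{A},\mathcal{B})^{1/4}\|U\|_2\|U'\|_2+4\kappa N_x(U)N_x(U').$$
\end{lem}

\paragraph{Proof of Lemma \ref{twopart}}
By splitting into positive and negative parts, it is enough to treat $U,U'\geq0$, with constants divided by $4$. Let $A=\{U>s\}$ and $B=\{U'>t\}$. The quantity $|\P(A\cap B)-\P(A)\P(B)|$ is at most $\alpha(\mathcal{A},\mathcal{B})$, and also at most $\kappa\P(A)\P(B)+\kappa\min(x,\P(A),\P(B))$. It is therefore at most
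$$\kappa\,\alpha(\mathcal{A},\mathcal{B})^{1/4}\,\P(A)^{3/4}\P(B)^{3/4}+\kappa\min(x,\P(A),\P(B)).$$
We integrate over $s,t>0$. Chebyshev's inequality gives $\int_0^{\infty}\P(U>s)^{3/4}ds\leq3\|U\|_2$, and likewise for $U'$. The integral of the minimum is $\int_0^{x\wedge1}Q_UQ_{U'}\leq N_x(U)N_x(U')$. $\square$

\medskip
The last lemma adapts the inequalities of Ottaviani and of \citet{HJ}, as \citet{Pel85} did for $\phi$-mixing sequences.

\begin{lem}\label{maximal}
Let $V$ be a stationary process which satisfies (\ref{dom}), where $\theta$ is nonincreasing and $\sum_nn^{2/(r-2)}\theta(n)<\infty$. Let $\xi_t=\xi(V_t)$ with $\|\xi_0\|_r\leq1$, and suppose that $S_n=\xi_1+\cdots+\xi_n$ satisfies $\E S_n^2\leq Cn$. Set $S_n^*=\max_{k\leq n}|S_k|$. Then the sequence $(S_n^*)^2/n$ is uniformly integrable.
\end{lem}

\paragraph{Proof of Lemma \ref{maximal}}
For $\lambda\geq1$, let $h=\lambda^{1/(r-1)}$ (so $h=1$ if $r=\infty$), $q=[\lambda/h]$ and
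$$\psi(\lambda)=\theta(q)/q+\lambda^{-1}\E\left[|\xi_0|\1_{|\xi_0|>h}\right].$$
Then
\begin{equation}\label{psi}
\sup_{\lambda\geq1}\lambda^2\psi(\lambda)<\infty,\qquad\int_1^{\infty}\lambda\psi(\lambda)\,d\lambda<\infty.
\end{equation}
Indeed, $\lambda$ is of order $q^{1+1/(r-2)}$, so the first term of $\psi$ contributes at most $C\sup_qq^{1+2/(r-2)}\theta(q)$ and $C\sum_qq^{2/(r-2)}\theta(q)$ respectively. The second term contributes at most $\E|\xi_0|^r$ in both cases, and vanishes if $r=\infty$.

Let $\Omega_{\lambda}$ be the event $\{\sum_{t=1}^n|\xi_t|\1_{|\xi_t|>h}\leq\lambda\}$. Its complement has probability at most $n\psi(\lambda)$. On $\Omega_{\lambda}$, any sum of at most $2q$ of the variables $|\xi_1|,\ldots,|\xi_n|$ is at most $3\lambda$. For $i\geq1$ with $(i+1)q<n$, let $A_i(x)$ be the event that $|S_k|$ first exceeds $x$ at a time $k\in((i-1)q,iq]$, and let
$$B_i=\left\{|S_n-S_{(i+1)q}|>\lambda\right\},\qquad B_i^*=\Big\{\max_{(i+1)q<k\leq n}|S_k-S_{(i+1)q}|>\lambda\Big\}.$$
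On $\Omega_{\lambda}$, the partial sum moves by at most $3\lambda$ between the time just before (or at) the first passage and any later time up to $\min((i+1)q,n)$. Hence
$$\Omega_{\lambda}\cap\{S_n^*>5\lambda,\ |S_n|\leq\lambda\}\subset\bigcup_i\left(A_i(5\lambda)\cap B_i\right),\qquad\Omega_{\lambda}\cap\{S_n^*>5\lambda\}\subset\bigcup_i\left(A_i(\lambda)\cap B_i^*\right).$$
There are at most $n/q$ indices $i$. For each $x$ the events $A_i(x)$ are disjoint, and $A_i(x)$ is separated from $B_i$ and $B_i^*$ by $q$ time steps.

The first inclusion, (\ref{dom}), Chebyshev's inequality and (\ref{psi}) give $\P(S_n^*>5\lambda)\leq Cn\lambda^{-2}$ for $\lambda\geq1$. The second inclusion then gives, for $\lambda\geq5$,
$$\P(S_n^*>5\lambda)\leq C\,\P(S_n^*>\lambda)^2+Cn\psi(\lambda)\leq Cn^2\lambda^{-4}+Cn\psi(\lambda).$$
For $K\geq5$ we conclude that
$$\E\left(\frac{(S_n^*)^2}{n}-25K^2\right)_+=\frac{50}{n}\int_{K\sqrt n}^{\infty}\lambda\,\P(S_n^*>5\lambda)\,d\lambda\leq\frac{C}{K^2}+C\int_K^{\infty}\lambda\psi(\lambda)\,d\lambda.$$
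This bound does not depend on $n$ and tends to $0$ as $K\rightarrow\infty$. $\square$

\end{document}
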